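\documentclass[10pt,aps,prd,a4paper,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact Sum Rules from a Single CP Symmetry:\\ Revamped Tri-Bi-Maximal Mixing and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the neutrino mass matrix conserves a single generalized CP symmetry, lepton mixing depends on three free angles, and the predictions are usually extracted by numerical scans. We eliminate these angles exactly, for an arbitrary CP transformation. The result is a set of three necessary and sufficient sum rules, which give the Dirac phase and both Majorana phases in terms of the measured mixing angles. If the CP matrix has no zero on its diagonal there are at most eight solutions, all expressible by radicals, and this bound is attained. We apply the result to all the CP symmetries of complex Tri-Bi-Maximal (TBM) mixing. For the symmetries $X_1$ and $X_2$ of real TBM mixing we find the allowed regions in closed form. In particular, $X_1$ alone requires $\sin^2\theta_{12}\geq0.336$, in conflict with JUNO.
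\end{abstract}

\maketitle

\section{Introduction}

Lepton mixing has become a subject of precision measurement. The JUNO experiment finds $\sin^2\theta_{12}=0.3036\pm0.0064$~\cite{JUNO}, and global fits determine all three mixing angles at the level of a few percent~\cite{fit}. Much less is known about leptonic CP violation. The Dirac phase $\delta$ is only loosely constrained, and the Majorana phases are not constrained at all. Relations that express these phases through the measured angles are therefore among the most useful predictions of a theory of flavor.

Residual CP symmetries of the mass matrices provide such predictions without reference to a specific model~\cite{FHZ,CLD,CYD}. Chen, Centelles Chuli\'a, Ding, Srivastava and Valle~\cite{I,II} used them to construct variants of the TBM ansatz~\cite{HPS} with nonzero $\theta_{13}$. If the neutrino sector keeps two of the four CP symmetries of TBM mixing, one column of the mixing matrix is fixed and exact correlations follow~\cite{I}. These imply $\sin^2\theta_{12}\approx0.318$ or $0.341$, and both values now lie above the $2\sigma$ range of Ref.~\cite{fit}. Sum rules based on a fixed column or on charged lepton rotations have been studied extensively, also after JUNO~\cite{GPST,DLLP,DGKP,KK}.

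The next possibility is that only one CP symmetry $X$ survives. The mixing matrix is then known in terms of three free rotation angles~\cite{CLD}, so the six mixing parameters must obey three relations. For $\mu-\tau$ reflection~\cite{mutau} and its generalization~\cite{genmutau}, where $X_{e\mu}=X_{e\tau}=0$, these relations are known: the Majorana phases are CP conserving and
\begin{equation}
\sin^2\delta\,\sin^22\theta_{23}=|X_{\mu\tau}|^2\,.
\label{eq:known}
\end{equation}
The other viable cases have been treated through parametric formulas and numerical scans. This applies to the texture-zero and democratic CP matrices~\cite{zeros}, to those arising from $\Delta(6n^2)$~\cite{LuDing}, and to the real TBM symmetries $X_1$ and $X_2$~\cite{I}. To our knowledge the three relations have not been obtained for any $X$ without zero entries.

Here we derive them for every $X$, and show that they are sufficient as well as necessary. The main result is Eq.~\eqref{eq:main}. It contains Eq.~\eqref{eq:known} as a special case, and it extends the exact treatment of Ref.~\cite{I} from two CP symmetries to one.

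Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:normal} brings the CP transformations to a normal form. The general sum rules are derived in Section~\ref{sec:one} and applied to TBM mixing in Section~\ref{sec:tbm}. We close with a summary. The solutions are counted in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

We take the charged lepton mass matrix diagonal, and assume Majorana neutrinos with distinct nonzero masses. A residual CP symmetry is a symmetric unitary matrix $X$ with $X^Tm_\nu X=m_\nu^*$. In terms of the mixing matrix $U$, this condition is equivalent to~\cite{CLD,I}
\begin{equation}
X=U\diag(\pm1,\pm1,\pm1)\,U^T\,.
\label{eq:XU}
\end{equation}
Up to charged lepton phases, $U=V\diag(1,e^{i\alpha_{21}/2},e^{i\alpha_{31}/2})$. We factorize the standard parametrization as $V=\diag(e^{-i\delta},1,1)\,T\diag(e^{i\delta},1,1)\,R_{12}$, where
\begin{equation}
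T=\begin{pmatrix} c_{13}&0&s_{13}\\ -s_{13}s_{23}&c_{23}&c_{13}s_{23}\\ -s_{13}c_{23}&-s_{23}&c_{13}c_{23}\end{pmatrix},\qquad
R_{12}=\begin{pmatrix} c_{12}&s_{12}&0\\ -s_{12}&c_{12}&0\\0&0&1\end{pmatrix},
\end{equation}
with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. Throughout, $0<\theta_{13},\theta_{23}<\pi/2$ and $0<\theta_{12}<\pi/4$. The third column of $T$ is denoted by $b$, so that $b_\ell=|U_{\ell3}|$ for $\ell=e,\mu,\tau$.

We write $X\simeq X'$ if $X=\Phi X'\Phi$ for some diagonal unitary matrix $\Phi$. Equivalent matrices give the same predictions. By Eq.~\eqref{eq:XU}, a set of mixing parameters is \emph{allowed} by $X$ precisely when
\begin{equation}
X\simeq V\diag(1,e^{i\beta_2},e^{i\beta_3})\,V^T\qquad\text{for some}\quad \beta_2\equiv\alpha_{21},\quad\beta_3\equiv\alpha_{31}\pmod\pi\,.
\label{eq:allowed}
\end{equation}
The shifts by $\pi$ are the CP parities, which $X$ cannot fix, and we count solutions modulo these shifts. For Dirac neutrinos Eq.~\eqref{eq:allowed} holds with unphysical $\beta_{2,3}$, so all our results on oscillation parameters apply to them too.

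Carrying out the $R_{12}$ rotation and dropping the overall phase $e^{i(\delta+\beta_2/2)}$ turns Eq.~\eqref{eq:allowed} into
\begin{equation}
X\simeq M\equiv T\begin{pmatrix}\zeta&i\eta&0\\ i\eta&\zeta^*&0\\0&0&\omega\end{pmatrix}T^T\,,\qquad |\zeta|^2+\eta^2=|\omega|^2=1\,,
\label{eq:M}
\end{equation}
where
\begin{equation}
\zeta=e^{i\delta}\Big(\cos\frac{\beta_2}{2}-i\cos2\theta_{12}\sin\frac{\beta_2}{2}\Big),\qquad
\eta=\sin2\theta_{12}\sin\frac{\beta_2}{2}\,,\qquad
\omega=e^{i(\beta_3-\delta-\beta_2/2)}\,.
\label{eq:dict}
\end{equation}
We will need the entries
\begin{equation}
\begin{aligned}
M_{ee}&=c_{13}^2\zeta+s_{13}^2\omega\,,\\
M_{e\mu}&=c_{13}\big[ic_{23}\eta+s_{13}s_{23}(\omega-\zeta)\big]\,,\\
M_{e\tau}&=c_{13}\big[-is_{23}\eta+s_{13}c_{23}(\omega-\zeta)\big]\,,\\
M_{\mu\tau}&=s_{23}c_{23}\big(s_{13}^2\zeta-\zeta^*+c_{13}^2\omega\big)-is_{13}\eta\cos2\theta_{23}\,.
\end{aligned}
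\label{eq:entries}
\end{equation}

\section{CP symmetries in normal form}
\label{sec:normal}

\subsection{Arbitrary CP transformations}

Up to rephasing, a symmetric unitary $3\times3$ matrix depends on three parameters~\cite{BRS}. It is convenient to choose a representative with two equal eigenvalues. Matrices of this type have been used to describe symmetric quark mixing~\cite{CG}. We include the short proof that they cover all cases.

Suppose first that no off-diagonal entry of $X$ vanishes. The three phases in $\Phi$ can be used to make these entries real. Then $X=A+iB$, with $A$ real symmetric and $B$ real diagonal. Unitarity gives $[A,B]=0$ and $A^2+B^2=1$. The first relation forces $B\propto1$, and the second then gives $A^2\propto1$. Since $A$ is not diagonal, $X$ has one double eigenvalue and one simple eigenvalue with a real eigenvector. An overall phase sets the double eigenvalue to one.

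If instead an off-diagonal entry vanishes, orthogonality of the two corresponding rows makes a second one vanish, so $X$ is block diagonal. Its $2\times2$ block has real eigenvectors, because its real and imaginary parts commute. We rephase the two blocks so that each has an eigenvalue equal to one.

In both cases we may therefore take
\begin{equation}
X=1+(e^{2i\psi}-1)\,vv^T=\Sigma^2\,,\qquad \Sigma=1+(e^{i\psi}-1)\,vv^T\,,
\label{eq:normal}
\end{equation}
where $v$ is a real unit vector with $v_\ell\geq0$. A diagonal $X$ implies CP conservation and nothing else, so from now on $X$ is not diagonal and $0<\psi<\pi$. Equation~\eqref{eq:normal} gives $\det X=e^{2i\psi}$ and
\begin{equation}
X_{\ell\ell'}=2ie^{i\psi}\sin\psi\;v_\ell v_{\ell'}\quad(\ell\neq\ell')\,,\qquad |X_{\ell\ell}|^2=\cos^2\psi+(1-2v_\ell^2)^2\sin^2\psi\,.
\label{eq:Xentries}
\end{equation}
Hence, when the off-diagonal entries are nonzero, $\psi$ and $v$ can be read off in any phase convention from
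\begin{equation}
\psi=\arg\frac{iX_{e\mu}X_{\mu\tau}X_{\tau e}}{\det X}\,,\qquad v_e^2=\frac{|X_{e\mu}X_{e\tau}|}{2|X_{\mu\tau}|\sin\psi}\quad\text{and cyclically.}
\label{eq:labels}
\end{equation}

\subsection{CP symmetries of tribimaximal mixing}

The complex TBM matrix of Ref.~\cite{I} is $U_{cTBM}=\diag(e^{-i\rho},1,e^{i\sigma})\,U_{rTBM}\diag(e^{i\rho},1,e^{-i\sigma})$, with
\begin{equation}
U_{rTBM}=\frac{1}{\sqrt6}\begin{pmatrix}2&\sqrt2&0\\-1&\sqrt2&\sqrt3\\1&-\sqrt2&\sqrt3\end{pmatrix}.
\end{equation}
Its four CP symmetries are $X_i=U_{cTBM}\,d_i\,U_{cTBM}^T$. Here $d_4=1$, and for $i=1,2,3$ the diagonal matrix $d_i$ has $+1$ in position $i$ and $-1$ elsewhere. All four belong to the family
\begin{equation}
X(\rho,\sigma)=U_{rTBM}\diag(e^{2i\rho},1,e^{-2i\sigma})\,U_{rTBM}^T\,,
\end{equation}
since $X_1\simeq X(\rho+\frac\pi2,\sigma)$, $X_2\simeq X(\rho+\frac\pi2,\sigma+\frac\pi2)$, $X_3\simeq X(\rho,\sigma+\frac\pi2)$ and $X_4\simeq X(\rho,\sigma)$. The matrix $X(\rho,\sigma)$ has determinant $e^{2i(\rho-\sigma)}$ and entries
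\begin{equation}
X_{ee}=\frac{1+2e^{2i\rho}}{3}\,,\qquad X_{e\mu}=-X_{e\tau}=\frac{1-e^{2i\rho}}{3}\,,\qquad X_{\mu\tau}=\frac{3e^{-2i\sigma}-2-e^{2i\rho}}{6}\,.
\label{eq:Xtbm}
\end{equation}
For $\sin\rho=0$ it is a generalized $\mu-\tau$ reflection. Otherwise Eq.~\eqref{eq:labels} gives $v_\mu=v_\tau$ and
\begin{equation}
p\equiv v_e^2=\frac{2\sin^2\rho}{3S}\,,\qquad \cot\psi=\frac{2\sin2\sigma+\sin2(\rho+\sigma)}{2S}\,,\qquad S\equiv2\sin^2\sigma+\sin^2(\rho+\sigma)\,.
\label{eq:tbmlabels}
\end{equation}
The symmetries $X_1$ and $X_2$ of real TBM mixing have $\psi=\pi/2$, with $p=2/3$ and $p=1/3$ respectively.

\section{Neutrino mass matrix conserving one CP symmetry}
\label{sec:one}

In this section $X$ is an arbitrary CP transformation in the form of Eq.~\eqref{eq:normal}. If a column of $U$ is made real by rephasing, it becomes an eigenvector of the rephased $X$. This observation was used in Refs.~\cite{CLD,CYD} to parametrize the CP symmetries compatible with a given column. Our problem is the converse one, since $X$ is given and no column is fixed.

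\subsection{The third column}

For given $\theta_{13}$ and $\theta_{23}$, we define a \emph{branch} to be a vector $u$ with
\begin{equation}
Xu^*=u\,,\qquad u_\ell=b_\ell\,e^{i\varphi_\ell}\,,
\label{eq:branch}
\end{equation}
where $u$ and $-u$ count as the same branch. The first condition says that $o=\Sigma^{-1}u$ is real. Decomposing $o$ along $v$ and perpendicular to it, we see that it is equivalent to
\begin{equation}
u=x+i\lambda v\,,\qquad v\cdot x=\lambda\cot\psi\,,
\label{eq:xl}
\end{equation}
with $x$ and $\lambda$ real. The moduli of $u$ fix $x_\ell=\epsilon_\ell\sqrt{b_\ell^2-\lambda^2v_\ell^2}$, where $\epsilon_\ell=\pm1$. The branches are thus given by the solutions of one equation in one real unknown,
\begin{equation}
\sum_\ell\epsilon_\ell\,v_\ell\sqrt{b_\ell^2-\lambda^2v_\ell^2}=\lambda\cot\psi\,,
\label{eq:closure}
\end{equation}
with all square roots real.

To remove the roots, put $y_0=\lambda^2\cot^2\psi$ and $y_\ell=v_\ell^2(b_\ell^2-\lambda^2v_\ell^2)$. Multiplying the eight factors $\sqrt{y_0}\pm\sqrt{y_e}\pm\sqrt{y_\mu}\pm\sqrt{y_\tau}$ gives
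\begin{equation}
\Big(\sum_ay_a^2-2\sum_{a<a'}y_ay_{a'}\Big)^2-64\,y_0y_ey_\mu y_\tau=0\,,\qquad a,a'\in\{0,e,\mu,\tau\}\,.
\label{eq:quartic}
\end{equation}
This is a quartic equation for $\lambda^2$. Each root with $0\leq\lambda^2v_\ell^2\leq b_\ell^2$ for all $\ell$ solves Eq.~\eqref{eq:closure} for suitable signs. The product form and Eq.~\eqref{eq:Xentries} show that the leading coefficient is $|X_{ee}X_{\mu\mu}X_{\tau\tau}|^2/\sin^8\psi$. For $\psi=\pi/2$, which includes every $X$ with a diagonal zero, $y_0$ vanishes and the equation is at most quadratic.

\subsection{Sum rules for the three CP phases}

We now show that the branches correspond to the solutions of Eq.~\eqref{eq:M}. Given a branch, let $\Phi=\diag(e^{i\varphi_e},e^{i\varphi_\mu},e^{i\varphi_\tau})$ and define
\begin{equation}
\omega=e^{i(\varphi_e+\varphi_\mu+\varphi_\tau-\psi)}\,,\qquad M=\omega\,\Phi^*X\Phi^*\,.
\label{eq:omega}
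\end{equation}
This $M$ is symmetric and unitary, with $Mb=\omega b$ and $\det M=\omega$. Therefore $T^TMT$ consists of the entry $\omega$ and a symmetric $SU(2)$ block, which is exactly the form in Eq.~\eqref{eq:M}.

Conversely, suppose that $X\simeq M$ with $M$ of that form. Overall phases can be absorbed in $\Phi$, so we may write $M=\omega\,\Phi^*X\Phi^*$. Then $Mb=\omega b$ says that $u=\Phi b$ is a branch. The relation $\det M=\omega$ gives the value of $\omega$ in Eq.~\eqref{eq:omega} up to a sign, which is removed by $\Phi\to-\Phi$.

It remains to compute $\zeta$ and $\eta$ on a branch. Comparing $M_{ee}$ in Eqs.~\eqref{eq:entries} and \eqref{eq:omega} gives
\begin{equation}
\zeta=\frac{\omega}{c_{13}^2}\big(X_{ee}\,e^{-2i\varphi_e}-s_{13}^2\big)\,.
\label{eq:zeta}
\end{equation}
For the off-diagonal entries, Eqs.~\eqref{eq:Xentries} and \eqref{eq:omega} give $b_\tau M_{e\mu}=2i\sin\psi\,v_ev_\mu u_\tau$ and its cyclic permutations. We introduce the real numbers
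\begin{equation}
h_\ell=2\sin\psi\;v_\ell\,(v\times x)_\ell\,,
\label{eq:h}
\end{equation}
noting that $v\times x=v\times u=v\times o$. Then
\begin{equation}
ih_e=b_\tau M_{e\mu}-b_\mu M_{e\tau}\,,\qquad i(h_\mu-h_\tau)=2b_eM_{\mu\tau}-b_\tau M_{e\mu}-b_\mu M_{e\tau}\,.
\end{equation}
When Eq.~\eqref{eq:entries} is inserted, $\omega$ and $\re\zeta$ cancel, and we find
\begin{equation}
\eta=\frac{h_e}{c_{13}^2}\,,\qquad
\chi\equiv\im\zeta=\frac{h_\mu-h_\tau+(1+s_{13}^2)\,\eta\cos2\theta_{23}}{2s_{13}\sin2\theta_{23}}\,.
\label{eq:etachi}
\end{equation}
On each branch, $\omega$, $\zeta$ and $\eta$ are now known functions of $X$, $\theta_{13}$ and $\theta_{23}$.

Solving Eq.~\eqref{eq:dict} for the phases gives our main result. \emph{A set of mixing parameters is allowed by $X$ if and only if, on some branch,}
\begin{equation}
\boxed{\;
\begin{aligned}
\im\big(\zeta^*e^{i\delta}\big)&=\eta\cot2\theta_{12}\,,\\
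e^{i\beta_2/2}&=\zeta^*e^{i\delta}+i\eta\tan\theta_{12}\,,\\
e^{i\beta_3}&=\omega\,e^{i(\delta+\beta_2/2)}\,,
\end{aligned}\;}
\label{eq:main}
\end{equation}
\emph{where $\beta_2\equiv\alpha_{21}$ and $\beta_3\equiv\alpha_{31}$ modulo $\pi$.}

Necessity follows by substituting Eq.~\eqref{eq:dict}. For sufficiency, assume the first line. The right side of the second line then has imaginary part $\eta/\sin2\theta_{12}$. Its real part is $\re(\zeta^*e^{i\delta})$, whose square is $1-\eta^2-\eta^2\cot^22\theta_{12}$. It therefore has unit modulus, and the angle $\beta_2$ that it defines satisfies the first two relations of Eq.~\eqref{eq:dict}. The third line is the remaining relation. In particular, the first line is the \emph{only} constraint on the oscillation parameters.

Since $|\zeta|^2=1-\eta^2$, the first line can be solved for $\delta$ exactly when
\begin{equation}
\sin2\theta_{12}\geq|\eta|\,.
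\label{eq:solar}
\end{equation}
The existence of a branch obeying this inequality is thus the complete criterion for $X$ to accommodate three given mixing angles. Such a branch gives two solutions, which merge when the inequality is saturated. Squaring $\re\zeta\,\sin\delta=\chi\cos\delta+\eta\cot2\theta_{12}$ leads to
\begin{equation}
(\chi\cos\delta+\eta\cot2\theta_{12})^2=(1-\eta^2-\chi^2)\sin^2\delta\,,
\label{eq:squared}
\end{equation}
that is,
\begin{equation}
\cos\delta=\frac{-\chi\eta\cot2\theta_{12}\pm\sqrt{(1-\eta^2-\chi^2)\,(1-\eta^2/\sin^22\theta_{12})}}{1-\eta^2}\,.
\label{eq:cos}
\end{equation}
The unsquared rule also fixes the sign of $\sin\delta$ whenever $\re\zeta\neq0$.

In the Appendix we show that there are at most four branches if no diagonal entry of $X$ vanishes. Three mixing angles then determine \emph{at most eight} triples $(\delta,\alpha_{21},\alpha_{31})$, and this number cannot be lowered. For given masses, each triple leaves only the four choices of CP parities in the amplitude of neutrinoless double beta decay.

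\subsubsection*{Generalized $\mu-\tau$ reflection limit: $v_e=0$}

In this limit $\eta=0$, $x_e=\pm s_{13}$ and $\zeta=\omega$. Equation~\eqref{eq:h} gives $h_\mu=-h_\tau=\pm s_{13}|X_{\mu\tau}|$, so $\chi=\pm|X_{\mu\tau}|/\sin2\theta_{23}$. The sum rules become $e^{i\delta}=\pm\zeta$ and $e^{i\beta_2}=e^{i(\beta_3-2\delta)}=1$. We recover Eq.~\eqref{eq:known} and the CP conserving Majorana phases of Ref.~\cite{genmutau}.

\subsection{A single polynomial relation}

The branch itself can be eliminated. By Eqs.~\eqref{eq:h} and \eqref{eq:etachi}, $\eta$ and $\chi$ are real linear forms in $o$. Consider the real quadratic forms
\begin{equation}
\begin{aligned}
Q_\ell(o)&=(\Sigma o)_\ell\,(\Sigma^*o)_\ell-b_\ell^2\;o\cdot o\,,\\
Q_0(o)&=(\chi\cos\delta+\eta\cot2\theta_{12})^2-(o\cdot o-\eta^2-\chi^2)\sin^2\delta\,.
\end{aligned}
\label{eq:Q}
\end{equation}
Since $Q_e+Q_\mu+Q_\tau=0$, the branches are the real projective zeros of $Q_e$ and $Q_\mu$. On a branch, $Q_0=0$ is Eq.~\eqref{eq:squared}, which says that the first sum rule holds for $\delta$ or for $-\delta$.

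We use two classical facts about resultants~\cite{CLO}. Let $J$ be the Jacobian determinant of three ternary quadratic forms. First, the forms have a common complex projective zero if and only if the $6\times6$ determinant built from their coefficients and those of $\partial_1J$, $\partial_2J$, $\partial_3J$ vanishes. Second, if two of the forms have finitely many common zeros, this determinant is a nonzero constant times the product of the values of the third form at those zeros, counted with multiplicity.

By the first fact, all allowed oscillation parameters obey
\begin{equation}
\mathcal D_X(\theta_{12},\theta_{13},\theta_{23},\cos\delta)\equiv\det\big[\,Q_e,\,Q_\mu,\,Q_0,\,\partial_1J,\,\partial_2J,\,\partial_3J\,\big]=0\,.
\label{eq:det}
\end{equation}
Suppose that $X$ has no diagonal zero. As shown in the Appendix, $Q_e$ and $Q_\mu$ then have four complex zeros $o^{(k)}$, which can be normalized to $o\cdot o=1$. By the second fact, $\mathcal D_X$ is proportional to
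\begin{equation}
\prod_{k=1}^4\Big[(1-\eta_k^2)\cos^2\delta+2\chi_k\eta_k\cot2\theta_{12}\cos\delta+\chi_k^2+\frac{\eta_k^2}{\sin^22\theta_{12}}-1\Big]\,.
\end{equation}
No factor vanishes identically, because $\cot2\theta_{12}\neq0$. Hence $\mathcal D_X$ is a nonzero polynomial of degree at most eight in $\cos\delta$.

At a simple root in $[-1,1]$ only one factor vanishes. The corresponding $o^{(k)}$ must be real, since non-real zeros come in conjugate pairs. Every such root is therefore realized, for at least one sign of $\delta$, on exactly one branch. The Majorana phases are then fixed uniquely, modulo $\pi$, by oscillation data.

\section{Tribimaximal variants with one CP symmetry}
\label{sec:tbm}

\subsection{A correlation independent of $\rho$ and $\sigma$}

The correlations found in Ref.~\cite{I} for two CP symmetries hold for all $\rho$ and $\sigma$. We first derive their counterpart for one CP symmetry. Equation~\eqref{eq:Xtbm} implies
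\begin{equation}
|X_{e\mu}|=|X_{e\tau}|\,,\qquad |X_{ee}|\geq\tfrac13\,.
\label{eq:family}
\end{equation}

These conditions characterize the family. Indeed, an $X$ obeying the first one can be rephased to commute with $\mu\leftrightarrow\tau$. If $X_{e\mu}\neq0$ this follows from $v_\mu=v_\tau$, and if $X_{e\mu}=0$ it follows from $|X_{\mu\mu}|=|X_{\tau\tau}|$. Then $X$ splits into a symmetric unitary $2\times2$ block on the even states and a phase on the odd state. Up to rephasing, the block is determined by $|X_{ee}|$, and a common rephasing of $\mu$ and $\tau$ preserves the splitting. The same applies to $X(\rho,\sigma)$. We can thus match the block by solving $|X_{ee}|^2=1-\frac89\sin^2\rho$, and then match the phase by choosing $\sigma$.

By Eq.~\eqref{eq:entries}, the first condition in Eq.~\eqref{eq:family} reads
\begin{equation}
\cos2\theta_{23}\,\big(\eta^2-s_{13}^2|\zeta-\omega|^2\big)=2s_{13}\,\eta\,\sin2\theta_{23}\,\im(\zeta-\omega)\,,
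\label{eq:universal}
\end{equation}
with $\zeta$, $\eta$, $\omega$ expressed through observables by Eq.~\eqref{eq:dict}. The triangle inequality gives $|X_{ee}|\geq2c_{12}^2c_{13}^2-1$, so the second condition is automatic if $c_{12}^2c_{13}^2\geq2/3$. The best fit value is $0.681$~\cite{fit}. In this regime Eq.~\eqref{eq:universal}, for some choice of CP parities, is necessary and sufficient for the neutrino sector to conserve a CP symmetry of complex TBM mixing.

The patterns of Ref.~\cite{I} with two CP symmetries are special solutions. With the flavor symmetry $G_1$ one has $\beta_3-2\delta=\beta_2$, hence $\zeta-\omega=-ie^{i\delta}\eta\cot\theta_{12}$. With $G_2$ one has $\beta_3=2\delta$, hence $\zeta-\omega=ie^{i\delta}\eta\tan\theta_{12}$. Together with $c_{12}^2c_{13}^2=2/3$ or $s_{12}^2c_{13}^2=1/3$ respectively, Eq.~\eqref{eq:universal} then reproduces the two relations for $\tan2\theta_{23}\cos\delta$ found there.

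\subsection{Predictions for fixed $\rho$ and $\sigma$}

Let $\sin\rho\neq0$, with $p$ and $\psi$ given by Eq.~\eqref{eq:tbmlabels}. We set $m=(x_\tau+x_\mu)/\sqrt2$ and $n=(x_\tau-x_\mu)/\sqrt2$. Since $x_e=s_{13}\cos\varphi_e$ and $\lambda\sqrt p=s_{13}\sin\varphi_e$, Eq.~\eqref{eq:xl} and the conditions on $|u_\tau|^2\pm|u_\mu|^2$ become
\begin{equation}
m=s_{13}\frac{\cot\psi\sin\varphi_e-p\cos\varphi_e}{\sqrt{p(1-p)}}\,,\qquad
n^2=c_{13}^2-m^2-\frac{1-p}{p}s_{13}^2\sin^2\varphi_e\,,\qquad
2mn=c_{13}^2\cos2\theta_{23}\,.
\label{eq:mn}
\end{equation}
These equations determine $\varphi_e$, and with it the whole branch. In particular,
\begin{equation}
\eta=\frac{2n\sin\psi\sqrt{p(1-p)}}{c_{13}^2}=\frac{2\sqrt2\,n\,|\sin\rho|}{3c_{13}^2}\,.
\label{eq:etatbm}
\end{equation}
The three CP phases then follow from Eq.~\eqref{eq:main}.

\subsubsection*{Real TBM limit: the $X_1$ and $X_2$ CP symmetries}

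We solve the case $\psi=\pi/2$ for any $p$ obeying
\begin{equation}
2|1-2p|\,s_{13}^2<(1-p)(p-s_{13}^2)\,.
\label{eq:small}
\end{equation}
For $s_{13}^2<1/6$ this includes both $X_1$ ($p=2/3$) and $X_2$ ($p=1/3$). Now $m=-x_e\sqrt{p/(1-p)}$. With $N=pn^2$ and $z=x_e^2/(1-p)$, Eq.~\eqref{eq:mn} reduces to
\begin{equation}
N=p-s_{13}^2+(1-2p)z\,,\qquad 4Nz=c_{13}^4\cos^22\theta_{23}\,,\qquad 0\leq z\leq\frac{s_{13}^2}{1-p}\,.
\label{eq:Nz}
\end{equation}
By Eq.~\eqref{eq:small}, $Nz$ increases with $z$ on this interval. Hence a branch exists if and only if
\begin{equation}
|\cos2\theta_{23}|\leq\frac{2s_{13}\sqrt{p\,(c_{13}^2-p)}}{(1-p)\,c_{13}^2}\,.
\label{eq:atm}
\end{equation}

Eliminating $z$ gives $N^2-(p-s_{13}^2)N=\frac14(1-2p)c_{13}^4\cos^22\theta_{23}$. Equation~\eqref{eq:small} implies $N>(p-s_{13}^2)/2$, which selects the larger root. From Eq.~\eqref{eq:etatbm} we obtain
\begin{equation}
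\eta^2=2g\,(1-g+R)\,,\qquad g\equiv\frac{1-p}{c_{13}^2}\,,\qquad R\equiv\sqrt{(1-g)^2+(1-2p)\cos^22\theta_{23}}\,.
\label{eq:etareal}
\end{equation}
Moreover, $v\cdot x=0$ gives $h_\mu-h_\tau=2x_e$, and Eqs.~\eqref{eq:mn} and \eqref{eq:etatbm} give $\eta x_e=-(1-p)\cos2\theta_{23}$. Therefore
\begin{equation}
\chi=\frac{(1+s_{13}^2)\,\eta^2-2(1-p)}{2s_{13}\,\eta}\,\cot2\theta_{23}\,.
\label{eq:chireal}
\end{equation}
The branches $u$ and $u^*$ share $\eta$ and $\chi$ and have opposite $\re\zeta$, so both signs of $\delta$ occur.

The allowed region is now known exactly. The mixing angles are restricted only by Eq.~\eqref{eq:atm} and by $\sin^22\theta_{12}\geq\eta^2$. The Dirac phase is given by Eq.~\eqref{eq:cos}, with $\eta$ and $\chi$ from Eqs.~\eqref{eq:etareal} and \eqref{eq:chireal}.

The real patterns with two CP symmetries lie on the boundary $\sin^22\theta_{12}=\eta^2$. For $X_1$ this boundary runs from the $G_2$ relation $s_{12}^2c_{13}^2=1/3$ at maximal $\theta_{23}$ to the $G_1$ relation $c_{12}^2c_{13}^2=2/3$ at the end points of Eq.~\eqref{eq:atm}. For $X_2$ the two relations are interchanged. Giving up the second CP symmetry can thus only \emph{raise} the solar angle, while the data call for a lower one.

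To quantify this, we use the $3\sigma$ ranges of Ref.~\cite{fit}. For either mass ordering they imply $0.02046\leq s_{13}^2\leq0.02388$ and $|\cos2\theta_{23}|\leq0.178$. For $X_1$, $\eta^2$ decreases with $|\cos2\theta_{23}|$. It increases with $g$, because $\partial\eta^2/\partial g=2(1-g+R)(1-g/R)$ with $R>0.64$ and $g<0.35$. Its minimum is at $s_{13}^2=0.02046$ and $|\cos2\theta_{23}|=0.178$, where $\eta^2\approx0.8925$. Hence
\begin{equation}
X_1:\qquad\sin^2\theta_{12}\geq0.336\,.
\end{equation}
This exceeds the JUNO central value by five times the quoted uncertainty, and lies well above the $3\sigma$ limit $0.3208$ of Ref.~\cite{fit}. The symmetry $X_1$ is therefore excluded even when it is imposed alone.

For $X_2$ we have $\eta^2\geq4g(1-g)$, so $\sin^2\theta_{12}\geq1-g\geq0.317$. This is outside the $2\sigma$ range. At the normal ordering best fit, $s_{13}^2=0.02212$ and $s_{23}^2=0.546$, Eq.~\eqref{eq:etareal} gives $\eta^2\approx0.874$ and the bound rises to $0.322$.

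\subsubsection*{A viable example: $\rho=-\sigma=\pi/3$}

Here $v=(1,1,1)^T/\sqrt3$ and $\psi=2\pi/3$. Up to complex conjugation, this is the democratic CP symmetry of Ref.~\cite{zeros}. Since $s_{13}$ is small, $x_\mu$ and $x_\tau$ must have opposite signs, and Eq.~\eqref{eq:closure} becomes
\begin{equation}
\sqrt{b_\mu^2-s_{13}^2\sin^2\varphi_e}-\sqrt{b_\tau^2-s_{13}^2\sin^2\varphi_e}=-2s_{13}\sin\Big(\varphi_e+\frac\pi6\Big)\,.
\end{equation}
At the best fit the left side varies only between $0.064$ and $0.066$, and there are two branches. Substitution in Eq.~\eqref{eq:main} gives Table~\ref{tab:demo}.

One solution has $\delta\approx189^\circ$, to be compared with the fitted value $\delta=(194^{+22}_{-20})^\circ$~\cite{fit}. The set of solutions is not symmetric under $\delta\to-\delta$. The mirror solutions belong to $X^*$, so oscillation experiments can in principle tell a CP symmetry from its complex conjugate.

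\begin{table}[h]
\begin{tabular}{c|cc|ccc}
\hline\hline
$(\varphi_e,\varphi_\mu,\varphi_\tau)$ & $\eta$ & $\arg\zeta$ & $\delta$ & $\alpha_{21}$ & $\alpha_{31}$\\
\hline
$(162.5^\circ,\,3.5^\circ,\,176.2^\circ)$ & $-0.823$ & $227.3^\circ$ & $189^\circ$ & $53^\circ$ & $168^\circ$\\
 & & & $86^\circ$ & $127^\circ$ & $11^\circ$\\
\hline
$(-42.6^\circ,\,-7.9^\circ,\,-171.3^\circ)$ & $-0.816$ & $75.3^\circ$ & $38^\circ$ & $55^\circ$ & $174^\circ$\\
 & & & $292^\circ$ & $125^\circ$ & $13^\circ$\\
\hline\hline
\end{tabular}
\caption{The sum rules for $X(\pi/3,-\pi/3)$ at the central values $s_{12}^2=0.3033$, $s_{13}^2=0.02212$ and $s_{23}^2=0.546$~\cite{fit}. Majorana phases are given modulo $180^\circ$. Experimental uncertainties are not propagated.}
\label{tab:demo}
\end{table}

\section{Summary and discussion}

We have determined the full content of a single residual CP symmetry in terms of observables. For any CP transformation, the reactor and atmospheric angles select the branches through Eq.~\eqref{eq:closure}. On each branch the solar angle must obey Eq.~\eqref{eq:solar}, and it then determines all three CP phases through Eq.~\eqref{eq:main}. These conditions are necessary and sufficient. They also imply one polynomial relation among the oscillation parameters, Eq.~\eqref{eq:det}.

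For complex TBM mixing we obtained the predictions at every $\rho$ and $\sigma$, together with the correlation in Eq.~\eqref{eq:universal}, which is independent of both. Of the real symmetries, $X_1$ is excluded by the solar angle and $X_2$ is disfavored. Complex members of the family remain viable, as Table~\ref{tab:demo} illustrates.

We have assumed that the symmetry is exact at low energies, and have not included renormalization group or other corrections. Under this assumption the same formulas apply to the CP symmetries of any flavor group that fixes the charged lepton basis, once $v$ and $\psi$ have been read off.

\appendix

\section{Number of solutions}

\emph{Upper bound.} Assume that no diagonal entry of $X$ vanishes. We claim that the forms $Q_e$ and $Q_\mu$ of Eq.~\eqref{eq:Q} have no common complex projective zero on the conic $o\cdot o=0$. At such a zero, the nonzero vectors $a=\Sigma^*o$ and $Xa=\Sigma o$ would satisfy $a_\ell(Xa)_\ell=0$ for all three flavors. Their supports would be disjoint, so one of them would have a single nonzero component, say the $\ell$-th. The $\ell$-th component of the other vector would then be a nonzero multiple of $X_{\ell\ell}$ or $X_{\ell\ell}^*$, which is a contradiction.

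Every curve in the complex projective plane meets the conic $o\cdot o=0$. The common zero set of $Q_e$ and $Q_\mu$ therefore contains no curve. By B\'ezout's theorem it consists of four points, counted with multiplicity. Hence there are at most four branches, and at most eight solutions of Eq.~\eqref{eq:main}.

\emph{The bound is attained.} Fix any mixing angles, take all $v_\ell>0$, and let $\psi$ be small. At $\psi=0$ the equations $|(\Sigma o)_\ell|^2=b_\ell^2$ have the nondegenerate solutions $o_\ell=\epsilon_\ell b_\ell$, where we may choose $\epsilon_e\epsilon_\mu\epsilon_\tau=1$. By the implicit function theorem they continue to four branches. On each of them $\zeta=1+O(\psi)$ and $\eta,\chi=O(\psi)$. The first sum rule then has the solutions
\begin{equation}
\delta=\chi+\eta\cot2\theta_{12}+O(\psi^2)\,,\qquad \delta=\pi+\chi-\eta\cot2\theta_{12}+O(\psi^2)\,.
\end{equation}
By Eq.~\eqref{eq:etachi}, $\chi\pm\eta\cot2\theta_{12}=\sum_\ell\kappa_\ell h_\ell$, where the coefficients depend only on the mixing angles and on the sign, and $\kappa_\mu\neq\kappa_\tau$. To first order this sum equals
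\begin{equation}
2\psi\,v_ev_\mu v_\tau\Big[\epsilon_e(\kappa_\mu-\kappa_\tau)\frac{b_e}{v_e}+\epsilon_\mu(\kappa_\tau-\kappa_e)\frac{b_\mu}{v_\mu}+\epsilon_\tau(\kappa_e-\kappa_\mu)\frac{b_\tau}{v_\tau}\Big]\,.
\end{equation}
At most one of the three terms vanishes, so for generic $v$ their absolute values are distinct. Any two branches differ in exactly two signs $\epsilon_\ell$, and so give different values of the bracket. For small $\psi>0$ there are therefore four distinct solutions near $\delta=0$ and four near $\delta=\pi$.

\end{document}
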